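\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title{Connectivity of contraction-critical graphs by recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-chromatic graph is $k$-contraction-critical when all of its proper minors can be colored with $k-1$ colors. Lafferty, Liu, Rolek and Yu proved that such a graph is $8$-connected if $k\ge17$, $9$-connected if $k\ge29$, and $10$-connected if $k\ge41$. We give a short, self-contained proof that uses one Kempe chain argument and no linkage theory. It also lowers the three thresholds to $11$, $15$ and $20$. More generally, for $m\ge7$, it shows that $k$-contraction-critical graphs are $m$-connected whenever $k\ge m+\binom{m-5}{2}$.
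\end{abstract}

\maketitle

\section{Introduction}

A graph may need many colors without containing a large clique, and much of the theory of graph coloring is a search for weaker structures that a large chromatic number does force. The best known proposal is the conjecture of Hadwiger~\cite{H43}, from 1943, that a graph of chromatic number $k$ must contain $K_k$ as a minor. Here a \emph{minor} is any graph that can be formed by deleting vertices, deleting edges and contracting edges.

The conjecture is a theorem of Hadwiger~\cite{H43} and Dirac~\cite{D52} for $k\le4$. It was reduced to the Four Color Theorem by Wagner~\cite{W37} for $k=5$, and by Robertson, Seymour and Thomas~\cite{RST93} for $k=6$. A recent preprint of OpenAI~\cite{O26} gives counterexamples for large $k$.

Call a graph \emph{$k$-contraction-critical} if its chromatic number is $k$ and each of its proper minors is $(k-1)$-colorable. The noncomplete graphs of this kind are the minor-minimal counterexamples to Hadwiger's conjecture. Write $h(k)$ for the least connectivity of a noncomplete $k$-contraction-critical graph, with $h(k)=\infty$ if there is none. Dirac~\cite{D60} showed that $h(k)\ge5$ when $k\ge5$, and Mader strengthened this as follows.

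\begin{theorem}[Mader~\cite{M68}]\label{thm:mader7}
We have $h(6)\ge6$, and $h(k)\ge7$ for all $k\ge7$.
\end{theorem}

For large $k$, linear bounds come from the theory of linkages. The first was $h(k)\ge\lceil 2k/27\rceil$, due to Kawarabayashi~\cite{K07}. Kawarabayashi and Yu~\cite{KY26} recently obtained $h(k)\ge\lceil k/8\rceil$, repairing and improving their earlier argument~\cite{KY13}, and Rolek~\cite{R18} reports a bound of $\lceil k/6\rceil$ due to Chen, Hu and Song. None of these improves on Theorem~\ref{thm:mader7} when $k\le42$. Lafferty, Liu, Rolek and Yu, who conjecture that $h(k)\ge k$, made progress in this range.

\begin{theorem}[Lafferty, Liu, Rolek and Yu~\cite{LLRY}]\label{thm:LLRY}
Every $k$-contraction-critical graph is $8$-connected if $k\ge17$, is $9$-connected if $k\ge29$, and is $10$-connected if $k\ge41$.
\end{theorem}

Their proof has three stages. A recoloring argument restricts the independence number of a small separating set. The method of Thomas and Wollan~\cite{TW05} then produces a dense neighborhood. Finally, a long case analysis, carried out separately for each threshold, finds a suitably linked subgraph in that neighborhood.

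We show that recoloring alone is enough, and that it gives more. The following is our main result; it contains Theorem~\ref{thm:LLRY}.

\begin{theorem}\label{thm:main}
Every $k$-contraction-critical graph is
\begin{itemize}
\item $8$-connected if $k\ge11$;
\item $9$-connected if $k\ge15$;
\item $10$-connected if $k\ge20$.
\end{itemize}
\end{theorem}

Our starting point is a step in the proof of Theorem~\ref{thm:mader7}. A set $S\subseteq V(G)$ is \emph{separating} if $G-S$ has at least two components, and $\alpha$ denotes the independence number.

\begin{theorem}[Mader~\cite{M68}]\label{thm:mader3}
If a $k$-contraction-critical graph $G$ has a separating set $S$ with $\alpha(G[S])\ge|S|-3$, then $k\le|S|$.
\end{theorem}

This is extended in \cite[Theorem~1.6]{LLRY}: if $t\ge3$ and $\alpha(G[S])\ge|S|-t$, then $k\le|S|+2^{t-1}-t-1$. We replace the exponential term by a quadratic one. Throughout, $\binom n2=0$ for integers $n<2$.

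\begin{theorem}\label{thm:sep}
Let $S$ be a separating set of a $k$-contraction-critical graph $G$.
\begin{enumerate}[(a)]
\item If $\alpha(G[S])\ge|S|-t$, then $k\le|S|+\binom{t-1}{2}$.
\item In all cases, $k\le|S|+\binom{|S|-4}{2}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:conn}
If $m\ge7$ and $k\ge m+\binom{m-5}{2}$, then every $k$-contraction-critical graph is $m$-connected.
\end{corollary}

\begin{proof}
Such a graph has at least $k>m$ vertices. By Theorem~\ref{thm:sep}(b), a separating set with at most $m-1$ vertices would force $k\le m-1+\binom{m-5}{2}$.
\end{proof}

The frame of our proof is Mader's method, in the form given in \cite[Section~3]{LLRY}. One colors one side of the separation so that a maximum independent set of $S$ is monochromatic and the rest of $S$ sees as many colors as possible. One then contracts connected pieces of that side, colors the resulting minor, and exchanges colors to make the two sides agree. The use of Kempe chains to supply missing edges of a minor is also familiar; see Rolek and Song~\cite{RS17} and Kriesell and Mohr~\cite{KM19}.

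The new ingredient is the way colors are allotted. In \cite{LLRY}, a color is reserved in advance for every \emph{set} of color classes that the minor might merge. We spend colors greedily, at most one on each \emph{pair} of classes. Either some unused color joins the two classes in the minor, so that they will never have to be merged, or every unused color can be used to merge them. The proof relies on none of the theorems quoted above.

Section~\ref{sec:main} derives Theorems~\ref{thm:main} and~\ref{thm:sep} from a single lemma, which is proved in Section~\ref{sec:lemma}. Section~\ref{sec:remarks} contains some remarks and a question.

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:sep} (assuming one lemma)}\label{sec:main}

\begin{lemma}\label{lem:key}
Let $S$ be a minimal separating set of a $k$-contraction-critical graph $G$, and let $U$ be a maximum independent set of $G[S]$. Then $S-U$ can be partitioned into nonempty independent sets $V_1,\dots,V_p$, with $p<|S-U|$, so that $V_i\cup V_j$ is independent for at least $k-|S|$ pairs $i<j$.
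\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Passing to a subset of $S$ increases neither $|S|$ nor $|S|-\alpha(G[S])$, so we may assume that $S$ is a minimal separating set. Take $U$ and $V_1,\dots,V_p$ as in Lemma~\ref{lem:key}. Then $k\le|S|+\binom p2$ and $p\le|S|-|U|-1$. This proves (a), and it proves (b) when $|U|\ge3$.

Suppose that $|U|\le2$. Since $p<|S-U|$, some $V_i$ has at least two vertices. Hence $|U|=2$, and at most $|S|-4$ of the sets $V_1,\dots,V_p$ are singletons. As $\alpha(G[S])=2$, a union $V_i\cup V_j$ with $i<j$ can be independent only if both sets are singletons. So $k-|S|\le\binom{|S|-4}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:conn} with $m=8,9,10$, for which $m+\binom{m-5}{2}$ equals $11,15,20$.
\end{proof}

\section{One color for each pair: a proof of Lemma~\ref{lem:key}}\label{sec:lemma}

Let $W=S-U$. A contraction-critical graph is connected, so $S$ and $U$ are nonempty. By the minimality of $S$, each vertex of $S$ has a neighbor in each component of $G-S$. Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are induced subgraphs with $V(G_1)\cap V(G_2)=S$, each containing a component of $G-S$.

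In this section a \emph{coloring} is a proper coloring with colors from $\{0,1,\dots,k-2\}$. Every proper minor of $G$ has a coloring, but $G$ does not. Therefore
\begin{equation}\label{eq:noglue}
\text{no coloring of $G_1$ agrees on $S$ with a coloring of $G_2$.}
\end{equation}
Call a coloring of $G_1$ or $G_2$ \emph{good} if the vertices of $S$ with color $0$ are exactly those of $U$.

\begin{claim}\label{cl:good}
Both $G_1$ and $G_2$ have good colorings, and one of the two has no good coloring that is injective on $W$.
\end{claim}

\begin{proof}
Contract $U$ together with a component of $G_2-S$ to one vertex, and color this minor of $G$ so that the new vertex has color $0$. The new vertex is adjacent to all of $W$, and $U$ is independent, so giving color $0$ to all of $U$ yields a good coloring of $G_1$. The same argument applies to $G_2$. If both graphs had good colorings injective on $W$, a permutation of colors would make them agree on $S$, contrary to~\eqref{eq:noglue}.
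\end{proof}

By symmetry, assume that no good coloring of $G_1$ is injective on $W$. Choose a good coloring $\phi$ of $G_1$ with as many colors on $W$ as possible. We may take these colors to be $1,\dots,p$, where $p<|W|$. Let $V_i$ be the set of vertices of $W$ with color $i$, and let $P$ be the set of unordered pairs $ij$ of distinct indices for which $V_i\cup V_j$ is independent. We must show that $|P|\ge k-|S|$. Suppose instead that
\begin{equation}\label{eq:many}
k-1\ge|S|+|P|.
\end{equation}

The colors $p+1,\dots,k-2$ do not appear on $S$; call them \emph{spare}. For $1\le i\le p$ and a spare color $a$, consider the subgraph of $G_1$ induced by the vertices that $\phi$ colors $i$ or $a$. All of $V_i$ lies in one component of this subgraph. Otherwise, exchanging $i$ and $a$ on one component that meets $V_i$ would give a good coloring with $p+1$ colors on $W$. Denote the component containing $V_i$ by $K(i,a)$. It meets $S$ exactly in $V_i$. Say that two subgraphs of $G_1$ \emph{touch} if they share a vertex or are joined by an edge.

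\begin{claim}\label{cl:greedy}
There are disjoint connected subgraphs $C_1,\dots,C_p$ of $G_1$, a set $Q\subseteq P$, and a set $F$ of spare colors such that
\begin{enumerate}[(i)]
\item $C_i$ meets $S$ exactly in $V_i$, and $\phi$ gives each vertex of $C_i$ either color $i$ or a spare color not in $F$;
\item if $i\ne j$ and $ij\notin Q$, then an edge joins $C_i$ and $C_j$;
\item if $ij\in Q$ and $a\in F$, then $K(i,a)$ and $K(j,a)$ do not touch;
\item $|F|\ge|Q|+|U|-1$.
\end{enumerate}
\end{claim}

\begin{proof}
Begin with $C_i=V_i$, with $Q=\emptyset$, and with $F$ the set of all spare colors. By~\eqref{eq:many}, the initial size of $F$ is
\[
k-2-p\ \ge\ (|W|-p)+|P|+(|U|-1).
\]
For each $i$ with $|V_i|\ge2$, remove a color $a$ from $F$ and replace $C_i$ by $K(i,a)$. This uses at most $|W|-p$ colors and makes every $C_i$ connected.

Now treat the pairs $ij\in P$, say with $i<j$, one at a time. If no color $a$ currently in $F$ makes $K(i,a)$ and $K(j,a)$ touch, put $ij$ in $Q$. Otherwise, choose such a color $a$ and remove it from $F$. Add $K(i,a)$ to $C_i$, and add to $C_j$ a shortest path in $K(j,a)$ from $V_j$ to the closed neighborhood of $K(i,a)$. Since $V_j$ is disjoint from $K(i,a)$, this path avoids $K(i,a)$ and ends at a neighbor of it. Thus $C_i$ and $C_j$ remain connected and are now joined by an edge.

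A vertex of color $i$ can enter only $C_i$. Vertices of a given spare color are added in at most one step, and no step adds a vertex to two subgraphs. So the $C_i$ are disjoint, and (i) holds. For $ij\notin P$ an edge already joins $V_i$ and $V_j$, so (ii) holds. Since $F$ only shrinks, (iii) holds. The pairs used $|P|-|Q|$ colors in total, which gives (iv).
\end{proof}

In $G$, contract each $C_i$, and each component $D$ of $G_1-(C_1\cup\dots\cup C_p)$, to a single vertex. Some $V_i$ has at least two vertices, so the result is a proper minor and has a coloring $\psi$. Write $\psi(C_i)$ and $\psi(D)$ for the colors of the new vertices. Each contracted subgraph meets $S$ in an independent set, namely some $V_i$ or a subset of $U$. Hence, if each vertex of $S$ inherits the color of the subgraph containing it, we obtain a coloring of $G_2$, which we also call $\psi$.

By (ii), if $i\ne j$ and $\psi(C_i)=\psi(C_j)$, then $ij\in Q$. So at most $|Q|$ colors are shared by two or more of the $C_i$. Also, at most $|U|$ colors of $\psi(S)$ belong to no $C_i$. By (iv), we may therefore permute the colors of $\psi$ so that
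\begin{itemize}
\item $\psi(C_i)=i$ if no other $C_j$ has the same color as $C_i$;
\item every color shared by two or more of the $C_i$ lies in $F$;
\item every remaining color of $\psi(S)$ lies in $F\cup\{0\}$.
\end{itemize}
In particular, $\psi(C_i)\ne0$ for all $i$. We now change $\phi$ so that it agrees with $\psi$, first on $W$ and then on $U$.

\begin{claim}\label{cl:W}
There is a good coloring $\phi'$ of $G_1$ that agrees with $\psi$ on $W$ and, for each $i$, uses on $C_i$ no color of $\psi(S)\cup\{0\}$ other than $\psi(C_i)$.
\end{claim}

\begin{proof}
Starting from $\phi$, for each $i$ with $\psi(C_i)\in F$ exchange the colors $i$ and $\psi(C_i)$ on $K(i,\psi(C_i))$. Consider two of these chains, with indices $i$ and $j$. If $\psi(C_i)\ne\psi(C_j)$, they involve disjoint pairs of colors. If $\psi(C_i)=\psi(C_j)$, then $ij\in Q$ and they do not touch, by (iii). So the exchanges can be made simultaneously, and they produce a good coloring $\phi'$ that agrees with $\psi$ on $W$.

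By (i), the color of a vertex of $C_i$ under $\phi'$ is $\psi(C_i)$, or $i$, or a spare color not in $F$. The set $\psi(S)\cup\{0\}$ contains no spare color outside $F$, and it contains $i$ only if $\psi(C_i)=i$.
\end{proof}

Finally, let $D$ be a component of $G_1-(C_1\cup\dots\cup C_p)$ that meets $U$, so that $\psi(D)\in\psi(S)$. A vertex of $G_1-D$ with a neighbor in $D$ lies in some $C_i$, and $\psi(C_i)\ne\psi(D)$ because $C_i$ and $D$ are adjacent in the minor. By Claim~\ref{cl:W}, $\phi'$ gives this vertex neither color $0$ nor color $\psi(D)$. We may thus exchange the colors $0$ and $\psi(D)$ on $D$, doing nothing if they are equal. No edge joins two such components, so we may do this for all of them at once. These exchanges leave $W$ unchanged and give each vertex of $U$ its color under $\psi$. The resulting coloring of $G_1$ agrees with $\psi$ on $S$, contrary to~\eqref{eq:noglue}. This proves Lemma~\ref{lem:key}.\qed

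\section{Concluding Remarks}\label{sec:remarks}

It is observed in \cite[Section~6]{LLRY} that $8$-connectivity for $k\ge11$ would follow from a positive answer to a question about rooted $K_5$ minors. Theorem~\ref{thm:main} reaches this threshold unconditionally, without answering that question. Our method says nothing about the separate result of \cite{LLRY} that $30$-connected graphs are $4$-linked.

Theorem~\ref{thm:sep}(b) also recovers Dirac's bound and every case of Theorem~\ref{thm:mader7} except $k=7$. At the three thresholds $k=17$, $29$ and $41$ of Theorem~\ref{thm:LLRY}, Corollary~\ref{cor:conn} gives connectivity at least $9$, $11$ and $13$. It requires a smaller $k$ than the bound $\lceil k/8\rceil$ of \cite{KY26} for every $m$ with $7\le m\le23$. However, it grows only like $\sqrt{2k}$, so the linear bounds are stronger for large $k$.

The quadratic term arises because each spare color is asked to create just one edge of the minor. It is natural to ask whether the colors can be used more economically.

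\begin{question}
Is there a constant $c$ such that $k\le|S|+c\,\bigl(|S|-\alpha(G[S])\bigr)$ for every separating set $S$ of every $k$-contraction-critical graph $G$?
\end{question}

\begin{thebibliography}{99}

\bibitem{D52} G.~A. Dirac, A property of 4-chromatic graphs and some remarks on critical graphs, \emph{J. London Math. Soc.} 27 (1952), 85--92.

\bibitem{D60} G.~A. Dirac, Trennende Knotenpunktmengen und Reduzibilit\"at abstrakter Graphen mit Anwendung auf das Vierfarbenproblem, \emph{J. Reine Angew. Math.} 204 (1960), 116--131.

\bibitem{H43} H. Hadwiger, \"Uber eine Klassifikation der Streckenkomplexe, \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 88 (1943), 133--142.

\bibitem{K07} K. Kawarabayashi, On the connectivity of minimum and minimal counterexamples to Hadwiger's Conjecture, \emph{J. Combin. Theory Ser. B} 97 (2007), 144--150.

\bibitem{KY13} K. Kawarabayashi and G. Yu, Connectivities for $k$-knitted graphs and for minimal counterexamples to Hadwiger's Conjecture, \emph{J. Combin. Theory Ser. B} 103 (2013), 320--326.

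\bibitem{KY26} K. Kawarabayashi and G. Yu, Connectivities for $k$-knitted graphs and for minimal counterexamples to Hadwiger's Conjecture (corrected and strengthened version), arXiv:2606.01586, 2026.

\bibitem{KM19} M. Kriesell and S. Mohr, Kempe chains and rooted minors, arXiv:1911.09998, 2019.

\bibitem{LLRY} M. Lafferty, R. Liu, M. Rolek and G. Yu, Connectivity of contraction-critical graphs, arXiv:2509.07144, 2025.

\bibitem{M68} W. Mader, \"Uber trennende Eckenmengen in homomorphiekritischen Graphen, \emph{Math. Ann.} 175 (1968), 243--252.

\bibitem{O26} OpenAI, A counterexample to Hadwiger's conjecture, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{RST93} N. Robertson, P. Seymour and R. Thomas, Hadwiger's conjecture for $K_6$-free graphs, \emph{Combinatorica} 13 (1993), 279--361.

\bibitem{R18} M. Rolek, Graphs with no $K_9^=$ minor are 10-colorable, arXiv:1809.05975, 2018.

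\bibitem{RS17} M. Rolek and Z.-X. Song, Coloring graphs with forbidden minors, \emph{J. Combin. Theory Ser. B} 127 (2017), 14--31.

\bibitem{TW05} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, \emph{European J. Combin.} 26 (2005), 309--324.

\bibitem{W37} K. Wagner, \"Uber eine Eigenschaft der ebenen Komplexe, \emph{Math. Ann.} 114 (1937), 570--590.

\end{thebibliography}

\end{document}
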